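\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathbf G}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\SC}{\mathfrak{SC}}
\newcommand{\CL}{\operatorname{CL}}
\newcommand{\Shv}{\operatorname{Shv}}
\newcommand{\Cbl}{\operatorname{Shv}^{\operatorname{cbl}}}
\newcommand{\Fun}{\operatorname{Fun}}
\newcommand{\Map}{\operatorname{Map}}
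\newcommand{\op}{\operatorname{op}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title[Exit paths in the moduli stack of stable curves]{Exit paths in the moduli stack of stable curves: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ørsnes Jansen proved that the exit path $\infty$-category of the moduli stack of stable curves is the opposite of Charney and Lee's category of stable curves. We give a short proof. To a stable nodal surface we attach the sheaf of isotopy classes of pinching maps onto it, and we show that this sheaf corepresents a stalk functor on constructible sheaves. Besides elementary surface topology, the geometric input is the local equation of a node in a Kuranishi family and the contractibility of ordinary Teichmüller space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

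\textbf{Background and aim.} Stable nodal surfaces of genus $g$ with $n$ marked points form a category $\SC_{g,n}$, whose morphisms are isotopy classes of maps pinching curves to nodes. Charney and Lee introduced it for $n=0$ and showed that it computes the rational homology of $\Mbar_g$ (\cite{CL}). Ebert and Giansiracusa showed that it computes the homotopy type of the stack $\Mbar_{g,n}$ (\cite{EG}; see \cite{ChL} for another proof). Ørsnes Jansen then showed that it computes the stratified homotopy type, and hence classifies constructible sheaves (\cite{OJ}).

The proof in \cite{OJ} goes through the Harvey bordification of Teichmüller space, whose quotient by the mapping class group is identified with the real oriented blow-up of $\Mbar_{g,n}$. Proper descent and an induction over the strata, matched by a decomposition of a twisted arrow category, then present the exit path $\infty$-category as a colimit of posets. Our aim is to prove the same theorem without any of these steps, by writing down generators for the $\infty$-category of constructible sheaves.

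\medskip

\textbf{Stratified homotopy theory.} We use the definition of \cite{COJ,OJtool,OJ}. Let $\pi\colon X\to\mathcal G$ be an étale topological stack stratified over a finite poset. A sheaf on $X$ is \emph{constructible} if it is locally constant on every stratum. One says that $X$ \emph{admits an exit path $\infty$-category} if
\begin{enumerate}[label=(E\arabic*)]
\item $\Cbl(X)\subset\Shv(X)$ is closed under limits and colimits;
\item $\Cbl(X)$ is generated under colimits by a set of \emph{atomic} objects, meaning objects $A$ for which $\Map(A,-)$ preserves colimits;
\item $\pi^*\colon\Fun(\mathcal G,\mathcal S)\to\Cbl(X)$ preserves limits.
\end{enumerate}
The \emph{exit path $\infty$-category} $\Pi(X)$ is then the opposite of the full subcategory of atomic objects.

\medskip

\textbf{Main results.} As in \cite{OJ}, we treat the stack $\Mbar_\G$ attached to an arbitrary stable dual graph $\G$. The graph with one vertex and no edges gives $\Mbar_{g,n}$. The $1$-categories $\SC_\G$ and $\CL_S$ are defined in Section \ref{sec:surfaces}.

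\begin{theorem*}[\ref{thm:main} and \ref{cor:coefficients}]
Let $S$ be a stable nodal surface with dual graph $\G$. The stack $\Mbar_\G^{\tp}$, stratified by dual graphs, admits an exit path $\infty$-category, and
\[
\Pi(\Mbar_\G^{\tp})\simeq\SC_\G^{\op}\simeq\CL_S .
\]
In particular, $\Pi(\Mbar_{g,n}^{\tp})\simeq\SC_{g,n}^{\op}$ whenever $2g-2+n>0$. For every compactly generated $\infty$-category $\mathcal V$, there is an equivalence
\[
\Cbl(\Mbar_\G^{\tp};\mathcal V)\simeq\Fun(\CL_S,\mathcal V).
\]
\end{theorem*}

Here is the argument. For a stable surface $\Sigma$, the sets $\SC_\G(C,\Sigma)$, with $C$ ranging over stable curves, are the stalks of a constructible sheaf $E_\Sigma$. We claim that
\[
\Map(E_C,F)\simeq F_C
\]
for every constructible sheaf $F$, where $F_C$ is the stalk at $C$. This says at once that the $E_C$ are atomic, that they generate, and that the maps between them are those of $\SC_\G$. It is enough to check the claim when $F$ is pushed forward from a single stratum. There it amounts to comparing two spaces: the covering of the stratum defined by $E_C$, and the part of a Kuranishi polydisc at $C$ lying over the stratum. Both are homotopy equivalent to disjoint unions of tori, and the Picard--Lefschetz formula matches them up.

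\medskip

\textbf{Relation to earlier work.} The theorem is due to Ørsnes Jansen, and only the proof is new; we use no result of \cite{OJ}. The idea of marking a curve by a pinching onto a fixed nodal surface is due to Bers (\cite{Bers}, see also \cite{HK}), and $E_\Sigma$ is a sheaf-theoretic version of his deformation space. The closest precedent for our approach is \cite{EG}, where the Bers spaces are used as an atlas, functorial on $\SC_{g,n}$, to compute the unstratified homotopy type. We need none of Bers's theorems about these spaces, and in particular no Fenchel--Nielsen coordinates at the boundary. The constructibility criterion in Proposition \ref{prop:criterion} is a variant of those of Treumann (\cite{Tr}) and Porta--Teyssier (\cite{PT}). We prove it by the usual dévissage, so that we do not need the exodromy theorem for conically stratified spaces either.

\medskip

\textbf{Outline of paper.} Sections \ref{sec:stack}--\ref{sec:families} collect classical material on the moduli stack, on surfaces and on families of curves. Section \ref{sec:sheaves} contains the dévissage, and Section \ref{sec:main} the calculation.

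\medskip

\textbf{Notation and conventions.} We write $\mathcal S$ for the $\infty$-category of spaces. Sheaves take values in $\mathcal S$ unless coefficients are shown. An \emph{étale} map is a local homeomorphism.

\section{The Deligne--Mumford--Knudsen compactification}\label{sec:stack}

Fix a stable $P$-pointed dual graph $\G$ of genus $g$. For a vertex $v$, let $g_v$ be its weight and $P_v$ its set of half-edges. Put
\[
\Mbar_\G=\Big[\operatorname{Aut}(\G)\Big\backslash\prod_v\Mbar_{g_v,P_v}\Big],\qquad X=\Mbar_\G^{\tp}.
\]
By glueing along the edges of $\G$, we view a point of $X$ as a stable $P$-pointed genus $g$ curve whose nodes are divided into \emph{frozen} and \emph{free} ones, such that contracting the free edges of its dual graph gives a graph isomorphic to $\G$ (\cite[Chapter XII, \S 10]{ACG}). From now on, \emph{curve} means such an object. For $\Mbar_{g,n}$ there are no frozen nodes, and the reader may ignore them throughout.

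The strata of $X$ are indexed by the finite poset $\mathcal G$ of isomorphism classes of dual graphs of curves, with their frozen edges recorded. For an étale map $U\to X$ from a space, we write $\mathcal C_U\to U$ for the pullback of the universal curve and $C_u$ for its fibres. For a stratum $W$, we write $U_W=U\times_XW$.

We use the following standard form of the Kuranishi family (\cite[Chapter XI, \S\S 3--4 and Chapter XII, \S\S 8, 10]{ACG}).

\begin{theorem}\label{thm:kuranishi}
Let $C$ be a curve with set of free nodes $N$. There are a polydisc $B\subset\C^N\times\C^m$ centred at $0$ and a holomorphic family of curves $\mathcal C_B\to B$ with $C_0=C$, whose classifying map $B\to X$ is étale, and which near each node $p$ of $C$ has the form $xy=t_p$. Here $t_p$ is the coordinate indexed by $p$ if $p$ is free, and $t_p=0$ if $p$ is frozen.
\end{theorem}

We call $B$ a \emph{chart at $C$}. Near a point $u$, any étale $U\to X$ is isomorphic over $X$ to a small chart at $C_u$. For $I\subseteq N$, put
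\[
B_I=\{t\in B\mid \text{for } p\in N,\ t_p=0\iff p\in I\}.
\]
This is a product of discs and punctured discs. For $t\in B_I$, the dual graph of $C_t$ is obtained from that of $C$ by contracting the edges in $N\smallsetminus I$. The sets $I$ belonging to a given stratum $W$ all have the same size, so the corresponding $B_I$ are the connected components of $B_W$.

\section{Stable nodal surfaces and the Charney--Lee category}\label{sec:surfaces}

\subsection{Pinchings}

A \emph{stable surface} $\Sigma$ is an oriented $P$-pointed topological nodal surface, with frozen and free nodes, which is homeomorphic to a curve. Homeomorphisms are required to preserve the orientation, each marked point and the set of frozen nodes. Their isotopy classes form the mapping class group $\Gamma_\Sigma$. By the classification of surfaces, two curves are homeomorphic exactly when they lie in the same stratum.

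Let $\Sigma^\circ$ be the complement of the nodes and marked points. Its components have negative Euler characteristic. A \emph{core} $K\subset\Sigma^\circ$ is the complement of small standard open neighbourhoods of the nodes and marked points; it is a compact deformation retract of $\Sigma^\circ$. A \emph{curve system} is a collection of disjoint simple closed curves in $\Sigma^\circ$ which are pairwise non-homotopic, and none of which is null-homotopic or homotopic into a puncture.

We need three facts from surface topology, each applied to the components of $\Sigma^\circ$.
\begin{enumerate}[label=(T\arabic*)]
\item Homotopic curve systems are ambient isotopic (\cite{Ep}, \cite[\S\S 1.2, 2.3]{FM}).
\item A homeomorphism of $\Sigma$ whose restriction to $\Sigma^\circ$ is homotopic to the identity is isotopic to the identity (\cite[Theorems 1.12 and 8.8]{FM}).
\item The Dehn twists about the members of a curve system form a basis of a free abelian group. This group contains the class of any homeomorphism which preserves the system and is isotopic to the identity on its complement (\cite[Lemma 3.17 and Proposition 3.20]{FM}).
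\end{enumerate}

\begin{definition}
A \emph{pinching} (called a deformation in \cite{OJ}) is a continuous map $f\colon\Sigma'\to\Sigma$ of stable surfaces such that
\begin{itemize}
\item the preimage of each node is a node or a simple closed curve in $\Sigma'^\circ$;
\item $f$ is an orientation preserving homeomorphism over the complement of the nodes of $\Sigma$;
\item $f$ preserves each marked point and is a bijection on frozen nodes.
\end{itemize}
Two pinchings are \emph{isotopic} if they are homotopic through pinchings. Stable surfaces and isotopy classes $[f]$ of pinchings form the \emph{category of stable curves} $\SC=\SC_\G$.
\end{definition}

Since $\Sigma$ is stable, the curves collapsed by $f$ form a curve system. We write
\begin{itemize}
\item $\Delta_f\subset\Gamma_{\Sigma'}$ for the group generated by the Dehn twists about these curves;
\item $I(f)$ for the set of free nodes of $\Sigma$ whose preimage is a node;
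\item $\check f\colon\Sigma^\circ\to\Sigma'^\circ$ for the embedding inverse to $f$. It is $\pi_1$-injective on each component.
\end{itemize}

\begin{observation}\label{obs:continuity}
Let $\mathcal C\to U$ be a proper map of locally compact Hausdorff spaces whose fibres are stable surfaces. A \emph{family of pinchings} is a continuous map $f\colon\mathcal C\to\Sigma$ whose restriction $f_u$ to each fibre is a pinching. The map $\mathcal C\to U\times\Sigma$ is then proper, and it is bijective over $U\times\Sigma^\circ$. Hence $\check f_u(z)$ is continuous in $(u,z)\in U\times\Sigma^\circ$.
\end{observation}

\begin{lemma}\label{lem:pinchings}
Let $f,f'\colon\Sigma'\to\Sigma$ be pinchings.
\begin{enumerate}
\item $[f]=[f']$ if and only if $\check f$ and $\check f'$ are homotopic.
\item $[f]$ is an epimorphism in $\SC$.
\item $[f]$ and $[f']$ lie in the same $\Gamma_{\Sigma'}$-orbit if and only if $I(f)=I(f')$.
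\item The stabiliser of $[f]$ in $\Gamma_{\Sigma'}$ is $\Delta_f$.
\end{enumerate}
\end{lemma}
\begin{proof}
We begin with a cancellation property. Let $Y$ be a connected surface with non-abelian fundamental group, and let $a,a'\colon Y\to\Sigma^\circ$ be $\pi_1$-injective. Then
\begin{equation}\label{eq:cancel}
\check fa\simeq\check fa'\quad\Longrightarrow\quad a\simeq a'.
\end{equation}
Indeed, let $A$ be the component of $\Sigma^\circ$ containing $a(Y)$. The connected covering $\hat A\to\Sigma'^\circ$ associated with $\check f_*\pi_1A$ consists of a copy of $A$ with half-open annuli attached along lifts of collapsed curves. Lift the homotopy to $\hat A$, starting at $a$. It ends at a $\pi_1$-injective lift of $\check fa'$. This lift misses the attaching circles and cannot land in an annulus, so it lands in $A$. As $A\to\hat A$ is a homotopy equivalence, $a\simeq a'$.

(1) An isotopy gives a homotopy $\check f\simeq\check f'$ by Observation \ref{obs:continuity}. Conversely, suppose that $\check f\simeq\check f'$. The map $\check f$ sends a small loop around a node $p$ to a loop around a puncture if $f^{-1}(p)$ is a node, and to a loop homotopic to $f^{-1}(p)$ otherwise. So $I(f)=I(f')$, and $f$ and $f'$ collapse homotopic curve systems. By (T1), we may assume that they collapse the same system. Then $f=\alpha f'$ for a homeomorphism $\alpha$ of $\Sigma$, and $\check f\alpha=\check f'\simeq\check f$. By \eqref{eq:cancel} and (T2), $\alpha$ is isotopic to the identity.

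(2) This follows from (1) and \eqref{eq:cancel}.

(3) We have seen that $I(f)$ depends only on $[f]$, and it is unchanged by precomposition with a homeomorphism. Suppose that $I(f)=I(f')$, and let $K$ be a core of $\Sigma$. For each component of $\Sigma\smallsetminus K$, its preimages under $f$ and $f'$ are both marked discs, both pairs of discs joined at a node, or both annuli. Hence the homeomorphism $\check f'f\colon f^{-1}(K)\to f'^{-1}(K)$ extends to a homeomorphism $\varphi$ of $\Sigma'$. The inverses of $f'\varphi$ and $f$ agree on $K$, so $[f'\varphi]=[f]$ by (1).

(4) The twists generating $\Delta_f$ can be supported away from $f^{-1}(K)$, so they fix $[f]$ by (1). Conversely, let $[f\varphi]=[f]$. By the proof of (1), after an isotopy $\varphi$ preserves the collapsed system and induces a homeomorphism of $\Sigma$ isotopic to the identity. So $[\varphi]\in\Delta_f$ by (T3).
\end{proof}

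\subsection{The Charney--Lee category}

This subsection only serves to restate the answer in terms of one mapping class group; compare \cite[\S 2]{EG} and \cite[\S 3.3]{OJ}. Let $S$ be a stable surface without free nodes, so that its dual graph is $\G$. The objects of the \emph{Charney--Lee category} $\CL_S$ are the isotopy classes $\sigma$ of curve systems on $S$, including the empty one, and
\[
\CL_S(\sigma,\tau)=\{\gamma\in\Gamma_S\mid\gamma\sigma\supseteq\tau\}/\Delta_\sigma,
\]
where $\Delta_\sigma$ is generated by the Dehn twists about the members of $\sigma$. Composition is multiplication in $\Gamma_S$.

\begin{proposition}\label{prop:CL}
There is an equivalence $\CL_S\simeq\SC^{\op}$.
\end{proposition}
\begin{proof}
For each $\sigma$, choose a representative and let $q_\sigma\colon S\to S/\sigma$ collapse it. Every pinching $f$ out of $S$ has $I(f)=\emptyset$. So by Lemma \ref{lem:pinchings}(3) and (4), $\gamma\mapsto[q_\sigma\gamma^{-1}]$ is a bijection $\Gamma_S/\Delta_\sigma\to\SC(S,S/\sigma)$. By Lemma \ref{lem:pinchings}(2), precomposition with $q_\tau$ embeds $\SC(S/\tau,S/\sigma)$ in this set. The image consists of the classes whose collapsed system contains $\tau$ up to isotopy. Since $q_\sigma\gamma^{-1}$ collapses $\gamma\sigma$, we obtain bijections
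\[
\CL_S(\sigma,\tau)\to\SC(S/\tau,S/\sigma),\quad\gamma\mapsto[f_\gamma],\qquad\text{where }[f_\gamma q_\tau]=[q_\sigma\gamma^{-1}].
\]
The defining equation gives $[f_{\delta\gamma}]=[f_\gamma f_\delta]$, so this is a fully faithful functor. Finally, opening the free nodes of any stable surface into annuli gives a surface homeomorphic to $S$, so every stable surface is homeomorphic to some $S/\sigma$.
\end{proof}

\section{Teichmüller space and vanishing cycles}\label{sec:families}

Let $W$ be the stratum of curves homeomorphic to $\Sigma$. Over $W$, the universal curve is a topological fibre bundle. The isotopy classes of homeomorphisms $C\to\Sigma$, for $C\in W$, therefore form a principal $\Gamma_\Sigma$-covering $\mathcal T_\Sigma\to W$. Such a class amounts to an isomorphism of dual graphs together with a Teichmüller marking of each component of the normalisation of $C$. Thus $\mathcal T_\Sigma$ is the product of the ordinary Teichmüller spaces of the components of $\Sigma^\circ$, and we have the following classical result (\cite[Chapter XII, \S 10 and Chapter XV]{ACG}).

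\begin{theorem}\label{thm:teich}
$\mathcal T_\Sigma$ is a contractible manifold on which $\Gamma_\Sigma$ acts properly discontinuously.
\end{theorem}

Transversally to the strata we only need local information: the usual collapse onto the central fibre and the Picard--Lefschetz formula (cf.\ \cite[Chapter X, \S 9]{ACG}). We include the proof.

\begin{lemma}\label{lem:collapse}
Over a sufficiently small chart $B$ at $C$, there is a family of pinchings $r\colon\mathcal C_B\to C$ such that $r_0=\id$ and, for all $I\subseteq N$ and $b\in B_I$,
\begin{enumerate}
\item $I(r_b)=I$;
\item the monodromy $\pi_1(B_I,b)\to\Gamma_{C_b}$ is an isomorphism onto $\Delta_{r_b}$.
\end{enumerate}
\end{lemma}
\begin{proof}
After rescaling the coordinates and shrinking $B$, we have $|t_p|<\frac12$ on $B$, and the nodes have disjoint neighbourhoods
\[
V_p=\{(x,y,t)\mid t\in B,\ |x|\le1,\ |y|\le1,\ xy=t_p\}\subset\mathcal C_B
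\]
missing the marked points. The closure $R$ of the complement of the $V_p$ is a manifold with boundary, and $R\to B$ is a proper submersion. Its boundary is trivialised by the coordinate $x$ where $|x|=1$ and by $y$ where $|y|=1$. Ehresmann's theorem extends this to a trivialisation $R\cong B\times R_0$ which respects the marked points and is the identity over $0$. Define $r$ on $R$ to be the projection to $R_0$. On $V_p$, put
\[
r(x,y,t)=\Big(\frac{|x|-|y|}{1-|y|}\cdot\frac{x}{|x|},\ 0\Big)\qquad\text{if }|x|>|y|,
\]
define $r$ symmetrically if $|y|>|x|$, and send the locus $|x|=|y|$ to $p$. This is a family of pinchings with $r_0=\id$. The preimage $r_t^{-1}(p)$ is a node if $t_p=0$ and a circle otherwise, which gives (1).

The group $\pi_1(B_I,b)$ is free abelian on the loops $t_p=e^{i\theta}b_p$, $0\le\theta\le2\pi$, for $p\in N\smallsetminus I$. Along such a loop, transport the fibre by the trivialisation on $R$, by keeping $(x,y)$ constant on $V_{p'}$ for $p'\ne p$, and on $V_p$ by
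\[
(x,y)\mapsto(e^{i\lambda\theta}x,\ e^{i(1-\lambda)\theta}y),\qquad\lambda=\frac{\log|x|}{\log|b_p|}.
\]
These prescriptions agree on the overlaps, since $\lambda=0$ where $|x|=1$ and $\lambda=1$ where $|y|=1$. At $\theta=2\pi$ we obtain a Dehn twist about $r_b^{-1}(p)$. By (T3), these twists form a basis of $\Delta_{r_b}$.
\end{proof}

From now on, every chart comes with such an $r$.

\section{Constructible sheaves}\label{sec:sheaves}

Sheaves on $X$ are sheaves on the site of étale maps $U\to X$ from second countable locally compact Hausdorff spaces (\cite[\S 2.2]{OJtool}), and likewise for substacks. The spaces $U$ and $U_W$ are manifolds. For the inclusion $i\colon W\to X$ of a stratum, we have $(i_*L)(U)=L(U_W)$. We use the following general facts. The first two are local, and so pass from spaces to stacks.
\begin{enumerate}[label=(S\arabic*)]
\item Stalks preserve colimits and finite limits. On a manifold, they detect equivalences (\cite[\S\S 7.2.1, 7.2.3]{HTT}, \cite[Lemma A.3.9]{HA}).
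\item If $i$ is a locally closed inclusion, then $i^*i_*\simeq\id$, and $i_*L$ has contractible stalks outside the closure of the image (\cite[\S\S 6.3.5, 7.3.2]{HTT}).
\item Locally constant sheaves on a manifold $M$ are closed under colimits, and are equivalent to $\Fun(\operatorname{Sing}M,\mathcal S)$, compatibly with pullback (\cite[\S\S A.1, A.4]{HA}). In particular, pullback along a homotopy equivalence of manifolds preserves their global sections.
\end{enumerate}

Call a sheaf on $X$ \emph{elementary} if it has the form $i_*L$, where $i\colon W\to X$ is a stratum and $L$ is locally constant on $W$.

\begin{proposition}\label{prop:criterion}
For a sheaf $F$ on $X$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $F$ lies in the closure of the elementary sheaves under finite limits.
\item $F(V)\to F(U)$ is an equivalence for every map $U\to V$ in the site such that $U_W\to V_W$ is a homotopy equivalence for all strata $W$.
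\item $F$ is constructible.
\end{enumerate}
If they hold, then for every chart $B$ the map from the constant sheaf with value $F(B)$ to $F|_{B_N}$ is an equivalence. In particular, $F(B)\simeq F_C$ for a chart $B$ at $C$.
\end{proposition}
\begin{proof}
(a)$\Rightarrow$(b). Elementary sheaves satisfy (b) by (S3), and (b) is stable under limits.

(b)$\Rightarrow$(c). Let $B$ be a chart and $b\in B_N$. The polydiscs $B'\subseteq B$ centred at $b$ form a neighbourhood basis, and each inclusion $B'\cap B_I\to B_I$ is a homotopy equivalence. Hence $F(B)\simeq F(B')$, and so $F(B)\simeq F_b$. By (S1), this proves the last assertion of the proposition. As the $B_N$ cover the strata, $F$ is constructible.

(c)$\Rightarrow$(a). Let $Z$ be a closed union of strata outside of which $F$ has contractible stalks. We induct on the number of strata in $Z$. If $Z$ is empty, then $F$ is terminal. Otherwise, choose a stratum $i\colon W\to X$ which is open in $Z$, and let $k$ be the closed inclusion of $Z'=Z\smallsetminus W$. The sheaf $F'=i_*i^*F$ is elementary, hence constructible by the implications already proved. Consider the square of unit maps
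\[
\begin{tikzcd}
F\arrow[r]\arrow[d] & F'\arrow[d]\\
k_*k^*F\arrow[r] & k_*k^*F'.
\end{tikzcd}
\]
By (S2), the vertical maps are equivalences on stalks in $Z'$, and the horizontal maps are equivalences on all other stalks. So the square is cartesian. The two lower sheaves are constructible and have contractible stalks outside $Z'$, so they satisfy (a) by induction. Hence so does $F$.
\end{proof}

\begin{corollary}\label{cor:E1E3}
$X$ satisfies {\upshape(E1)} and {\upshape(E3)}.
\end{corollary}
\begin{proof}
Condition (b) is stable under limits, and condition (c) is stable under colimits by (S3). This gives (E1). Since $F_C\simeq F(B)$, stalks preserve all limits of constructible sheaves. For $G\colon\mathcal G\to\mathcal S$, the stalk of $\pi^*G$ at $C$ is $G(\pi(C))$, which preserves limits in $G$. So (E3) follows from (S1).
\end{proof}

\section{Determining the stratified homotopy type}\label{sec:main}

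\subsection{Sheaves of markings}

\begin{construction}
Let $\Sigma$ be a stable surface. For $U\to X$ étale, let $E_\Sigma(U)$ be the set of functions
\[
U\ni u\longmapsto s(u)\in\SC(C_u,\Sigma)
\]
which, locally on $U$, have the form $u\mapsto[f_u]$ for a family of pinchings $f$. This is a sheaf of sets on $X$. Postcomposition makes $\Sigma\mapsto E_\Sigma$ a functor $E\colon\SC\to\Shv(X)$.
\end{construction}

\begin{lemma}\label{lem:stalk}
For $U\to X$ étale and $u\in U$, evaluation at $u$ is a bijection from the stalk $(E_\Sigma)_u$ to $\SC(C_u,\Sigma)$.
\end{lemma}
\begin{proof}
We may assume that $U=B$ is a chart at $C$ and that $u=0$. Any pinching $C\to\Sigma$ extends to a family by precomposition with $r$, so evaluation is surjective. For injectivity, it suffices to show that any family of pinchings $f$ defined near $0$ satisfies $[f_t]=[f_0r_t]$ for $t$ near $0$.

Let $K$ be a core of $\Sigma$. By Observation \ref{obs:continuity}, the maps $h_t=r_t\check f_t|_K\colon K\to C$ depend continuously on $t$. The map $h_0=\check f_0|_K$ lands in the open set $C^\circ$. As $K$ is compact, so does $h_t$ for all $t$ in a smaller polydisc, and there $h_t\simeq h_0$ as maps to $C^\circ$. Therefore
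\[
\check f_t|_K=\check r_th_t\simeq\check r_th_0=\check r_t\check f_0|_K
\]
as maps to $C_t^\circ$, and $[f_t]=[f_0r_t]$ by Lemma \ref{lem:pinchings}(1).
\end{proof}

Let $i\colon W\to X$ be the stratum of curves homeomorphic to $\Sigma'$. As the universal curve is a fibre bundle over $W$, the sets $\SC(C,\Sigma)$ for $C\in W$ form a covering of $W$, namely
\begin{equation}\label{eq:covering}
Q_{\Sigma,W}=\SC(\Sigma',\Sigma)\times_{\Gamma_{\Sigma'}}\mathcal T_{\Sigma'}\cong\coprod_f\Delta_f\backslash\mathcal T_{\Sigma'}.
\end{equation}
Here we have used Lemma \ref{lem:pinchings}(3) and (4), and the union has one pinching $f\colon\Sigma'\to\Sigma$ for each value of $I(f)$ that occurs. The group $\Delta_f$ is torsion free, so by Theorem \ref{thm:teich} it acts freely, and $\Delta_f\backslash\mathcal T_{\Sigma'}$ is an aspherical manifold with fundamental group $\Delta_f$.

\begin{lemma}\label{lem:restriction}
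The sheaf $i^*E_\Sigma$ is represented by $Q_{\Sigma,W}$. In particular, $E_\Sigma$ is constructible.
\end{lemma}
\begin{proof}
A family of pinchings over $U$ defines a continuous section of $Q_{\Sigma,W}$ over $U_W$, since nearby members become isotopic in a local trivialisation of the universal curve. This gives a map from $i^*E_\Sigma$ to the sheaf of sections of $Q_{\Sigma,W}$. It is bijective on stalks by Lemma \ref{lem:stalk}.
\end{proof}

For a chart $B$ at $C$, let $e\in E_C(B)$ be the section $t\mapsto[r_t]$.

\begin{proposition}\label{prop:corepresent}
For every constructible sheaf $F$, evaluation at $e$ is an equivalence
\[
\Map(E_C,F)\xrightarrow{\ \sim\ }F(B)\simeq F_C.
\]
\end{proposition}
\begin{proof}
Both $\Map(E_C,F)$ and $F(B)$ preserve limits in $F$. So by Proposition \ref{prop:criterion}, we may assume that $F=i_*L$ with $L$ locally constant on a stratum $W$. By adjunction and Lemma \ref{lem:restriction}, the map is then the restriction $L(Q_{C,W})\to L(B_W)$ along
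\[
e\colon B_W\to Q_{C,W},\qquad t\mapsto[r_t].
\]
By (S3), it suffices to show that this map is a homotopy equivalence.

The components of $Q_{C,W}$ are labelled by the sets $I(f)$, where $f$ is a pinching onto $C$ from a curve in $W$. The dual graph of that curve is obtained from the dual graph of $C$ by contracting $N\smallsetminus I(f)$, so $B_{I(f)}$ is a component of $B_W$. By Lemma \ref{lem:collapse}(1), $e$ sends each component $B_I$ of $B_W$ to the component labelled $I$. Thus $e$ is bijective on components.

Now fix $b\in B_I\subseteq B_W$, and take $\Sigma'=C_b$ and $f=r_b$ in \eqref{eq:covering}. Then $e$ restricts to a lift
\[
B_I\to\Delta_{r_b}\backslash\mathcal T_{C_b}
\]
of the classifying map $B_I\to W=[\Gamma_{C_b}\backslash\mathcal T_{C_b}]$, sending $b$ to the class of the identity marking. On fundamental groups it is therefore the monodromy $\pi_1(B_I,b)\to\Delta_{r_b}$, which is an isomorphism by Lemma \ref{lem:collapse}(2). Both spaces are aspherical manifolds, so we are done.
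\end{proof}

\subsection{The exit path category}

\begin{theorem}\label{thm:main}
The stratified stack $X=\Mbar_\G^{\tp}$ admits an exit path $\infty$-category, and $E$ is an equivalence from $\SC$ onto the atomic constructible sheaves. Hence
\[
\Pi(X)\simeq\SC^{\op}\simeq\CL_S,
\]
and $F\mapsto\Map(E_{(-)},F)$ is an equivalence $\Cbl(X)\to\Fun(\SC^{\op},\mathcal S)$.
\end{theorem}
\begin{proof}
Conditions (E1) and (E3) are Corollary \ref{cor:E1E3}. Every object of $\SC$ is isomorphic to a curve $C$. Since $r_0=\id$, the composite
\[
\SC(C,\Sigma)\xrightarrow{\ E\ }\Map(E_C,E_\Sigma)\xrightarrow{\ \sim\ }(E_\Sigma)_C\cong\SC(C,\Sigma)
\]
of $E$ with the equivalences of Proposition \ref{prop:corepresent} and Lemma \ref{lem:stalk} is the identity. So $E$ is fully faithful.

By Proposition \ref{prop:corepresent} and (S1), the functor $\Phi\colon F\mapsto\Map(E_{(-)},F)$ on $\Cbl(X)$ preserves colimits and is conservative. In particular, each $E_\Sigma$ is atomic. The left adjoint of $\Phi$ is the colimit preserving extension of $E$ to $\Fun(\SC^{\op},\mathcal S)$. The unit is an equivalence on representables because $E$ is fully faithful, and hence on all objects because $\Phi$ preserves colimits. As $\Phi$ is conservative, it is an equivalence. So the $E_\Sigma$ generate under colimits, which proves (E2).

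Finally, let $A$ be atomic. It is a colimit of sheaves $E_\Sigma$, so its identity factors as $A\to E_\Sigma\to A$ for some $\Sigma$. A pinching $\Sigma\to\Sigma$ collapses no curve, by a count of nodes, so every endomorphism of $E_\Sigma$ is invertible. In particular $E_\Sigma\to A\to E_\Sigma$ is invertible, and $A\simeq E_\Sigma$. The identification with $\CL_S$ is Proposition \ref{prop:CL}.
\end{proof}

\subsection{Consequences}

The passage to other coefficients is formal, as in \cite{OJtool}.

\begin{corollary}\label{cor:coefficients}
For every compactly generated $\infty$-category $\mathcal V$, there are equivalences
\[
\Cbl(\Mbar_\G^{\tp};\mathcal V)\simeq\Fun(\SC_\G^{\op},\mathcal V)\simeq\Fun(\CL_S,\mathcal V).
\]
\end{corollary}
\begin{proof}
Let $\mathcal V_0\subset\mathcal V$ be the compact objects, so that $\mathcal V\simeq\Fun^{\operatorname{lex}}(\mathcal V_0^{\op},\mathcal S)$, the $\infty$-category of functors preserving finite limits. Sending $F$ to the sheaves $F^v=\Map(v,F(-))$, for $v\in\mathcal V_0$, identifies $\Shv(X;\mathcal V)$ with $\Fun^{\operatorname{lex}}(\mathcal V_0^{\op},\Shv(X))$. This identification commutes with pushforward. It also commutes with pullback, because pullback of space-valued sheaves preserves finite limits.

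So if $F$ is constructible, then so is every $F^v$. Conversely, suppose that every $F^v$ is constructible. For each chart $B$, the map from the constant sheaf with value $F(B)$ to $F|_{B_N}$ becomes an equivalence after applying $(-)^v$ for every $v$, by Proposition \ref{prop:criterion}. It is thus an equivalence, and $F$ is constructible. By (E1) and Theorem \ref{thm:main}, we conclude that
\[
\Cbl(X;\mathcal V)\simeq\Fun^{\operatorname{lex}}\big(\mathcal V_0^{\op},\Fun(\SC^{\op},\mathcal S)\big)\simeq\Fun(\SC^{\op},\mathcal V).\qedhere
\]
\end{proof}

\begin{thebibliography}{ACG11}

\bibitem[ACG11]{ACG} E.~Arbarello, M.~Cornalba and P.~A.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Grundlehren Math. Wiss. 268, Springer, 2011.

\bibitem[Ber74]{Bers} L.~Bers, \emph{Spaces of degenerating Riemann surfaces}, in: Discontinuous groups and Riemann surfaces, Ann. of Math. Stud. 79, Princeton University Press, 1974, 43--55.

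\bibitem[CL84]{CL} R.~Charney and R.~Lee, \emph{Moduli space of stable curves from a homotopy viewpoint}, J. Differential Geom. 20 (1984), 185--235.

\bibitem[CL15]{ChL} J.~Chen and E.~Looijenga, \emph{The homotopy type of the Baily--Borel and allied compactifications}, arXiv:1508.05599.

\bibitem[CØJ21]{COJ} D.~Clausen and M.~Ørsnes Jansen, \emph{The reductive Borel--Serre compactification as a model for unstable algebraic K-theory}, arXiv:2108.01924.

\bibitem[EG08]{EG} J.~Ebert and J.~Giansiracusa, \emph{On the homotopy type of the Deligne--Mumford compactification}, Algebr. Geom. Topol. 8 (2008), 2049--2062.

\bibitem[Eps66]{Ep} D.~B.~A.~Epstein, \emph{Curves on $2$-manifolds and isotopies}, Acta Math. 115 (1966), 83--107.

\bibitem[FM12]{FM} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton Math. Ser. 49, Princeton University Press, 2012.

\bibitem[HK13]{HK} J.~H.~Hubbard and S.~Koch, \emph{An analytic construction of the Deligne--Mumford compactification of the moduli space of curves}, arXiv:1301.0062.

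\bibitem[Lur09]{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.

\bibitem[Lur17]{HA} J.~Lurie, \emph{Higher algebra}, 2017.

\bibitem[ØJ23a]{OJ} M.~Ørsnes Jansen, \emph{Moduli stack of stable curves from a stratified homotopy viewpoint}, arXiv:2308.09551.

\bibitem[ØJ23b]{OJtool} M.~Ørsnes Jansen, \emph{Stratified homotopy theory of topological $\infty$-stacks: a toolbox}, arXiv:2308.09550.

\bibitem[PT22]{PT} M.~Porta and J.-B.~Teyssier, \emph{Topological exodromy with coefficients}, arXiv:2211.05004.

\bibitem[Tre09]{Tr} D.~Treumann, \emph{Exit paths and constructible stacks}, Compos. Math. 145 (2009), 1504--1532.

\end{thebibliography}

\end{document}
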